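\documentclass[a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\huno}{\mathcal H^1}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Imm}{\operatorname{Im}}

\title[Dynamic growth of brittle fractures]
{Dynamic growth of brittle fractures\\ along paths of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global existence theorem for the dynamic growth of a sharp
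crack in antiplane shear, with no restriction on the regularity, the
speed, or the number of branches of the crack. The displacement solves
the wave equation with traction-free lips. The crack is selected at
every time by a minimality condition, obtained by adding a kinetic term
to the $L^2$-penalized energy of Dal Maso and Toader. The resulting
functional is Griffith's total energy with the frequencies above an
arbitrarily high threshold filtered out. It satisfies an energy
inequality, which is an equality as long as the cracked body supports a
mild Sobolev embedding. At a regular tip we obtain Griffith's criterion,
with a release rate that takes exactly the classical value on a crack
running at constant speed. In the presence of damping, the
quasi-static minimality condition of Dal Maso and Toader is recovered in
the limit of slow loading.
\end{abstract}

\maketitle

\section{INTRODUCTION}

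This paper deals with the dynamic growth of a brittle crack whose path is
not known in advance. The body is a bounded Lipschitz domain
$\Om\subset\R^2$ in antiplane shear, and the crack at time $t$ is a
compact set $K(t)\subset\overline\Om$. Given a boundary displacement
$g(t)$ and a damping coefficient $\gamma\ge0$, which may vanish, the
displacement must solve
\begin{equation}\label{wave}
\ddot u+\gamma\dot u=\Delta u\ \hbox{ in }\Om\setminus K(t),\qquad
\partial_\nu u=0\ \hbox{ on }K(t),\qquad
u=g\ \hbox{ on }\partial\Om\setminus K(t).
\end{equation}
If $\|\cdot\|$ and $(\cdot|\cdot)$ denote the norm and the scalar product
of $L^2$, the total energy of a state with displacement $u$ and velocity
$p$ is, in suitable units,
\begin{equation}\label{total}
\|p\|^2+\|\nabla u\|^2+\huno(K).
\end{equation}
The problem is to complete (\ref{wave}) by a law which determines $K(t)$.

In the quasi-static theory of Francfort and Marigo \cite{FM,DT1} this law
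is the global minimality of the energy. To avoid the unphysical jumps
that it produces, Dal Maso and Toader \cite{DT2} introduced, for
$\lambda>0$, the functional
\begin{equation}\label{El}
\E_\lambda(g,K,u):=\min_v\big\{\|\nabla v\|^2+\lambda\|v-u\|^2\big\}+\huno(K),
\end{equation}
where $v\in H^1(\Om\setminus K)$ and $v=g$ on $\partial\Om\setminus K$.
They constructed evolutions such that
\begin{equation}\label{DTb}
\E_\lambda(g(t),K(t),u(t))\le\E_\lambda(g(t),H,u(t))
\qquad\hbox{for all admissible }H\supset K(t).
\end{equation}
Their aim was to obtain quasi-static growth as the slow limit of a
rate-dependent evolution with a free crack. They could describe the limit
only for a discrete scheme in which the viscosity is tied to the time
step. The natural rate-dependent evolution is the inertial one. A theory
of dynamic crack growth, and the derivation of quasi-static models from
it, are singled out in \cite{OWR} as basic open problems of the subject.

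The first obstacle is to find a principle that makes the crack grow. For
given $u$ and $p$ the energy (\ref{total}) increases with $K$, so nothing
is gained by minimizing it, and a crack at rest always satisfies the
energy balance. Larsen \cite{La} proposed a principle of maximal
dissipation. Solutions satisfying a weak form of it exist when the path is
prescribed \cite{DLT1}, or is chosen among curves with a priori bounds on
their regularity and on the motion of the tip \cite{DLT2,Ci}. Other
existence results replace the crack by a phase field \cite{LOS}, or the
wave equation by a nonlocal equation \cite{LB}. For arbitrary cracks,
(\ref{wave}) has been solved when $K(t)$ is given \cite{DL}.

We keep both the sharp crack and equation (\ref{wave}), and act instead on
the energy which enters the growth criterion. Let $A_K$ be the operator
$-\Delta$ on $\Om\setminus K$ with the homogeneous boundary conditions of
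(\ref{wave}), and let $J_K:=\lambda(\lambda+A_K)^{-1}$. We define the
\emph{resolved energy}
\begin{equation}\label{F}
\F(g,K,u,p):=\E_\lambda(g,K,u)+(J_Kp\,|\,p).
\end{equation}
For $g=0$ this is (\ref{total}), with the energy of a vibration of
frequency $\omega$ multiplied by $\lambda/(\lambda+\omega^2)$. It
increases to (\ref{total}) as $\lambda\to\infty$, and it is
\emph{exactly conserved} by the undamped wave equation while the crack is
at rest. Unlike (\ref{total}), it can be lowered by enlarging $K$ with $u$
and $p$ fixed. We therefore solve (\ref{wave}) with a fixed crack during a
short time step, minimize $\F$ among larger cracks, and iterate.

We prove (Theorem~\ref{main}) that, as the time step tends to zero, this
procedure yields a solution of (\ref{wave}) such that at every time
\begin{equation}\label{stabintro}
\F(g(t),K(t),u(t),\dot u(t))\le\F(g(t),H,u(t),\dot u(t))
\qquad\hbox{for all admissible }H\supset K(t),
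\end{equation}
and such that $\F$ satisfies the energy inequality. An admissible crack is
any compact set of finite length which contains the initial crack and is
connected to it. It may kink, branch, meet itself or the boundary, and
detach fragments. The inequality is an equality as long as
$H^1(\Om\setminus K(t))\subset L^q(\Om)$ for some $q>4$, for instance as
long as the cracked body is a finite union of John domains. This condition
concerns only the limit, not the approximations. To our knowledge this is
the first existence theorem in which the wave equation is coupled with a
growth criterion for sharp cracks of unrestricted shape.

The main difficulty is the passage to the limit in (\ref{stabintro}). The
kinetic term increases with the crack, and the velocities converge only
weakly. Vanishingly small fragments and cavities may therefore carry a
finite amount of resolved energy, which a competitor could change. In
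Lemma~\ref{transfer} we attach the competitors to the approximating cracks
in such a way that this energy is almost unaffected.

In Section~\ref{slow} we show that, for $\gamma>0$, slow loading leads to
(\ref{DTb}). Thus the minimality condition of \cite{DT2} is the limit of a
continuous-time dynamic model. In Section~\ref{tips} we obtain Griffith's
criterion at a regular tip. In Section~\ref{example} we compute the
corresponding release rate for a crack running at speed $c$. For every
$\lambda$ it equals the classical dynamic energy release rate \cite{Fr},
including the factor $\sqrt{1-c^2}$.

The result has the following limits. As in \cite{DT2}, the parameter
$\lambda$ belongs to the model, and the balance is that of $\F$, not of
(\ref{total}). In particular the crack may jump, and a jump is paid for by
a transfer of mechanical energy to high frequencies. We do not prove that
a growth criterion survives as $\lambda\to\infty$ (see
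Remark~\ref{infinity}), so the problem without any length scale remains
open. We do not know whether the embedding condition is needed for the
energy balance, and we make no claim of uniqueness.

Weighting an energy by a frequency multiplier is a familiar device for
dispersive equations \cite{CKSTT}. Fracture criteria based on time
averages are used in mechanics \cite{MP,Pu}, and $\lambda^{-1/2}$ plays
the role of their incubation time (Remark~\ref{incubation}). In the proofs
we borrow the transfer of jumps by reflection from \cite{FL}, and the
derivation of a lower energy estimate from minimality from \cite{FL,DFT}.

\section{NOTATION AND PRELIMINARIES}

We fix a bounded connected open set $\Om\subset\R^2$ with Lipschitz
boundary and two constants $\lambda>0$ and $\gamma\ge0$. The initial crack
$K_0\subset\overline\Om$ is a nonempty compact set of finite length with
finitely many connected components, each of diameter at least $d_0>0$. The
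traction-free part of $\partial\Om$, if any, is included in $K_0$, so that
cracks can also start from it.

The class $\K$ of \emph{admissible cracks} consists of the compact sets
$K$, with $K_0\subset K\subset\overline\Om$ and $\huno(K)<+\infty$, such
that each connected component of $K$ meets $K_0$. These components are not
more numerous than those of $K_0$, and have diameter at least $d_0$. Being
continua of finite length, they are arcwise connected. Convergence of sets
always refers to the Hausdorff distance $d_H$.

Let $X:=L^2(\Om)\times L^2(\Om;\R^2)$, with the scalar product
$$
\langle(a,A),(b,B)\rangle:=\lambda(a|b)+(A|B)
$$
and the corresponding norm $\|\cdot\|_X$. A function
$v\in H^1(\Om\setminus K)$ is identified with $(v,\nabla v)\in X$, while
for $z\in L^2(\Om)$ we set $\hat z:=(z,0)$. The space
$$
V_K:=\{v\in H^1(\Om\setminus K):v=0\hbox{ on }\partial\Om\setminus K\}
$$
is closed in $X$, is dense in $L^2(\Om)$, and increases with $K$. Let
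$\Pi_K$ be the orthogonal projection of $X$ onto $V_K$. We shall use the
following known results.

\begin{theorem}\label{known}
{\rm(i)} A sequence in $\K$ with bounded lengths has a subsequence
converging to an element of $\K$. If $K_n\to K$ and $H_n\to H$ in $\K$,
then $\huno(H\setminus K)\le\liminf_n\huno(H_n\setminus K_n)$.

{\rm(ii)} A sequence of increasing maps $[0,T]\to\K$ with bounded lengths
has a subsequence converging at every time to an increasing map
$[0,T]\to\K$.

{\rm(iii)} If $K_n\to K$ in $\K$, then $V_{K_n}\to V_K$ in the sense of
Mosco. This means that every element of $V_K$ is a strong limit in $X$ of
elements of $V_{K_n}$, and that weak limit points of elements of $V_{K_n}$
belong to $V_K$. Equivalently, $\Pi_{K_n}\to\Pi_K$ strongly.
\end{theorem}

Part (i) follows from the theorems of Blaschke and Go\l\c ab, see
\cite[Corollaries 3.3 and 3.4]{DT1}, and (ii) is \cite[Theorem 6.3]{DT1}.
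Part (iii) is due to Bucur and Varchon \cite{BV} and to Chambolle
\cite{Ch}; it is stated in this form in \cite[Theorem 2.4]{DT2}.

In this notation $J_Kz=\Pi_K\hat z$. If $g\in H^1(\Om)$,
$u,p\in L^2(\Om)$, and $\xi:=\hat u-g$, the minimizer in (\ref{El}) is
$v=g+\Pi_K\xi$, and
\begin{equation}\label{proj}
\F(g,K,u,p)=\|\xi-\Pi_K\xi\|_X^2+\lambda^{-1}\|\Pi_K\hat p\|_X^2+\huno(K).
\end{equation}
If $H\supset K$, then $P:=\Pi_H-\Pi_K$ is an orthogonal projection, and
\begin{equation}\label{diff}
\F(g,H,u,p)-\F(g,K,u,p)
=\huno(H\setminus K)-\|P\xi\|_X^2+\lambda^{-1}\|P\hat p\|_X^2.
\end{equation}

\begin{definition}
A \emph{state} is a quadruple
$(g,K,u,p)\in H^1(\Om)\times\K\times L^2(\Om)\times L^2(\Om)$. It is
\emph{stable} if (\ref{diff}) is nonnegative for every $H\in\K$ with
$H\supset K$. A sequence of states \emph{converges weakly} if $g_n\to g$
strongly in $H^1(\Om)$, $K_n\to K$, and $u_n\wto u$, $p_n\wto p$ weakly in
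$L^2(\Om)$.
\end{definition}

\begin{remark}\label{lsc}
Along a weakly convergent sequence of states we have
$\Pi_{K_n}\xi_n\wto\Pi_K\xi$ and $\Pi_{K_n}\hat p_n\wto\Pi_K\hat p$,
because the projections are self-adjoint and converge strongly. Hence the
minimizers in (\ref{El}) converge weakly in $X$, and each of the three
terms in (\ref{proj}) is lower semicontinuous. In particular, for every
state $(g,K,u,p)$ the functional $\F(g,\cdot,u,p)$ has a minimizer among
the admissible cracks containing $K$. Replacing $K$ by this minimizer
gives a stable state.
\end{remark}

\section{IRREVERSIBLE DYNAMIC EVOLUTION}

We fix $T>0$ and $g\in W^{2,1}(0,T;H^1(\Om))$. Given an increasing map
$K\colon[0,T]\to\K$, we write $V_t$, $\Pi_t$, $J_t$ for $V_{K(t)}$,
$\Pi_{K(t)}$, $J_{K(t)}$. The following is an integrated form of the notion
of solution used in \cite{DL}.

\begin{definition}\label{solution}
A function $u\in W^{1,\infty}(0,T;L^2(\Om))$ is a \emph{solution of}
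(\ref{wave}) if $p:=\dot u$ is weakly continuous in $L^2(\Om)$, the norms
$\|\nabla u(t)\|$ are bounded, $u(t)-g(t)\in V_t$ for every $t$, and
\begin{equation}\label{weak}
(p(t)-p(s)|\phi)+\int_s^t\big[(\nabla u|\nabla\phi)+\gamma(p|\phi)\big]d\tau=0
\qquad\hbox{for }s<t\hbox{ and }\phi\in V_s.
\end{equation}
\end{definition}

For such a solution $\nabla u$ is weakly continuous in $L^2$, and
$\xi:=\hat u-g$ is Lipschitz with values in $X$. For $s,t\in[0,T]$ we set
\begin{gather*}
F_s(t):=\F(g(t),K(s),u(t),p(t)),\qquad v_s(t):=g(t)+\Pi_s\xi(t),\\
W_s(t):=2\langle v_s(t)-\hat u(t),\dot g(t)\rangle-2\gamma(J_sp(t)|p(t)),
\end{gather*}
and we omit the subscript when $s=t$. The first term of $W$ is the power
of the boundary reaction of the field $v$. It depends only on the values of
$g$ and $\dot g$ on $\partial\Om\setminus K(t)$. The second term is due to
damping. Our main result is the following.

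\begin{theorem}\label{main}
Let $u_0\in g(0)+V_{K_0}$ and $u_1\in L^2(\Om)$, and let
$(g(0),K_0,u_0,u_1)$ be stable. Then there exist $K\colon[0,T]\to\K$ and
$u\colon[0,T]\to L^2(\Om)$ such that
\begin{itemize}
\item[(a)] $K(0)=K_0$, and $K(s)\subset K(t)$ for $s\le t$;
\item[(b)] $u$ is a solution of (\ref{wave}) with $u(0)=u_0$ and
$p(0)=u_1$, and for every $t$
\begin{equation}\label{mech}
\Big[\|p-\dot g\|^2+\|\nabla u\|^2\Big]_0^t\le
2\int_0^t\big[(\nabla u|\nabla\dot g)-(\ddot g+\gamma p\,|\,p-\dot g)\big]d\tau;
\end{equation}
\item[(c)] the state $(g(t),K(t),u(t),p(t))$ is stable for every $t$;
\item[(d)] $F(t)\le F(0)+\int_0^tW\,d\tau$ for every $t$.
\end{itemize}
Moreover, if a pair $(u,K)$ satisfies {\rm(a)--(d)}, if $t_*\in(0,T]$, and
if
\begin{equation}\label{emb}
V_{K(t_*)}\subset L^q(\Om)\qquad\hbox{for some }q>4,
\end{equation}
then
\begin{itemize}
\item[(e)] $F(t)=F(s)+\int_s^tW\,d\tau$ for $0\le s\le t\le t_*$.
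\end{itemize}
\end{theorem}

A pair satisfying (a)--(d) will be called a \emph{dynamic evolution}.

\begin{remark}
The stability of the initial state is necessary for (c). By
Remark~\ref{lsc} it can always be achieved by an initial jump of the crack
which does not increase $\F$. Condition (\ref{emb}) holds for every finite
$q$ if, up to a null set, $\Om\setminus K(t_*)$ is covered by finitely many
John subdomains \cite{Bo}. This includes finite networks of $C^1$ arcs
meeting each other and the boundary at nonzero angles.
\end{remark}

The next identity is the basis of the model. Its last term vanishes as
long as the crack does not grow.

\begin{lemma}\label{identity}
If $K$ is increasing and $u$ is a solution of (\ref{wave}), then for $s<t$
\begin{equation}\label{key}
F_s(t)-F_s(s)=\int_s^t\big[W_s+2\langle u-g,(J_\tau-J_s)p\rangle\big]d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $w(\tau):=J_sp(\tau)$, so that $\langle w,\phi\rangle=\lambda(p|\phi)$
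for $\phi\in V_s$. By (\ref{weak}) the map $w$ is Lipschitz from $[s,T]$
into $X$, and for a.e.\ $\tau$
$$
\frac{d}{d\tau}\,\lambda^{-1}\|w\|_X^2=-2(\nabla u|\nabla w)-2\gamma(p|w).
$$
Since $\dot\xi=\hat p-\dot g$ and $\xi-\Pi_s\xi=\hat u-v_s$, we also have
$$
\frac{d}{d\tau}\|\xi-\Pi_s\xi\|_X^2
=2\langle\xi,\hat p\rangle-2\langle\xi,w\rangle
+2\langle v_s-\hat u,\dot g\rangle.
$$
Now $u-g=\xi+(0,\nabla u)$ belongs to $V_\tau$. Therefore
$$
\langle\xi,\hat p\rangle=\langle u-g,\hat p\rangle=\langle u-g,J_\tau p\rangle,
\qquad
\langle\xi,w\rangle+(\nabla u|\nabla w)=\langle u-g,J_sp\rangle.
$$
Adding the two derivatives and using (\ref{proj}) we obtain (\ref{key}).
\end{proof}

\section{PROOF OF THE MAIN RESULT}\label{proof}

We first construct the competitors needed to pass to the limit in the
stability condition. The first two properties in (\ref{threeprop}) are in
the spirit of \cite[Lemma 3.5]{DT1}. The point of the lemma is the third
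one.

\begin{lemma}\label{transfer}
Let $K_n\to K$ in $\K$, let $z_n\wto0$ weakly in $L^2(\Om)$, let $H\in\K$
contain $K$, and let $\eta>0$. Along a subsequence there exist $H_n\in\K$,
containing $K_n$ and converging to a set $H'\in\K$, such that
\begin{equation}\label{threeprop}
\begin{gathered}
d_H(H',H)\le\eta,\qquad
\limsup_n\huno(H_n\setminus K_n)\le\huno(H\setminus K)+\eta,\\
\limsup_n\|J_{H_n}z_n-J_{K_n}z_n\|_X\le\eta.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The functions $w_n:=J_{K_n}z_n$ tend to $0$ weakly in $X$, and
$\Delta w_n=\lambda(w_n-z_n)$ in $\Om\setminus K_n$. By interior estimates
and H\"older's inequality,
\begin{equation}\label{wn}
\nabla w_n\to0\quad\hbox{in }L^2_{\rm loc}(\Om\setminus K)
\hbox{ and in }L^{4/3}(\Om).
\end{equation}
We may assume that $|\nabla w_n|^2dx$ converges weakly$^*$ to a finite
measure $\mu$ on $\R^2$.

\smallskip
\emph{Step 1: points of attachment.} For $c\in\Om\setminus K$ let
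$r(c):=\dist(c,K)$ and $B^*(c):=B(c,4r(c))$. Given $0<\e<d_0$, we call $c$
an \emph{$\e$-anchor} if $r(c)<\e$, $\mu(B^*(c))<\e^2$, and, for large $n$,
the connected component of $B^*(c)\setminus K_n$ containing $c$ lies in
$\Om$.

Let $e\in K$. We claim that, after passing to a subsequence, any given
point $a\in\Om\setminus K$ close enough to $e$ can be joined to an
$\e$-anchor by a curve in $\Om\setminus K$ of length less than $\e$.
Moreover, the anchor can be taken arbitrarily near a point $y\in K$, for
which there are uncountably many choices.

Suppose first that $e\in\Om$, and that $a$ lies in a small disc centred at
$e$ and contained in $\Om$. This disc contains a nondegenerate continuum
$C\subset K$. If $C$ lies on a line through $a$, we move $a$ slightly. The
rays from $a$ which meet $C$ then fill a nondegenerate angle. The first
points of $K$ on these rays are distinct, so uncountably many of them are
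not atoms of $\mu$. If $y$ is such a point, every $c\in[a,y)$ close to $y$
is an $\e$-anchor, because $B^*(c)\subset B(y,5|c-y|)\subset\Om$.

If $e\in\partial\Om$, we use a bi-Lipschitz chart in which $\Om$ is the
upper half-plane, and we consider the same rays in a small half-disc. If
one of them first meets $K$ at a point of $\Om$, we follow it and apply
the previous case at that point. Otherwise $K$ contains a segment of the
boundary, and the open triangle with this base and with vertex $a$ does
not meet $K$. After a translation, the closed triangle contains a
rectangle $R=[-2b,2b]\times[0,b]$, as small as we like, which meets $K$
exactly in its base.

For large $n$ the set $K_n\cap R$ lies in an arbitrarily thin strip along
the base, and contains points close to the origin. The components of $K_n$
have diameter at least $d_0$, so a continuum in $K_n\cap R$ joins one of
these points to a vertical side of $R$. Along a subsequence this is always
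the same side, say the right one. In $(b,2b)\times(-b,b)$ this continuum
separates the points above the strip from the closed lower half-plane.
Hence, if $y\in(b,2b)\times\{0\}$ is not an atom of $\mu$, every point $c$
directly above $y$ and close to it is an $\e$-anchor. The segment $[a,c]$
does not meet $K$, and the claim is proved.

\smallskip
\emph{Step 2: construction of $H_n$.} Choose
$x_1,\dots,x_N\in H\setminus K$ such that
$d_H(K\cup\{x_1,\dots,x_N\},H)\le\eta/2$. If no point is needed, we take
$H_n=K_n$. Otherwise we fix $\e>0$, small in terms of $N$ and $\eta$.

Each $x_k$ is joined to $K$ by an arc in $H$ which meets $K$ only at its
end point $e_k$. We remove a short final piece from each arc. The union of
the remaining arcs is a compact subset of $H\setminus K$. We push it into
$\Om\setminus K$ by a diffeomorphism close to the identity in $C^1$, namely
the flow of a smooth field transversal to $\partial\Om$. By Step~1 we can
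then join the end of the $k$-th arc to an $\e$-anchor $c_k$, in such a way
that the discs $B^*(c_k)$ are pairwise disjoint.

Each component of the resulting set contains a finite tree which connects
its anchors and the images of its points $x_k$. We inscribe fine polygons
in these trees. This gives a finite union of segments
$L\subset\Om\setminus K$ which contains all the $c_k$ and has one of them
in each component. It lies within $3\e$ of $H$, passes within $\e$ of each
$x_k$, and satisfies $\huno(L)\le\huno(H\setminus K)+2N\e$.

Let $y_k$ be a point of $K$ nearest to $c_k$. Every point
$c_k'\in[c_k,y_k)$ is again an $\e$-anchor. We take $c_k'$ very close to
$y_k$, add $[c_k,c_k']$ to $L$, and rename $c_k'$ as $c_k$. Now $y_k$ is
the \emph{unique} point of $K$ nearest to $c_k$, and $L\cap B^*(c_k)$ is
the radius pointing away from $y_k$.

Let $y_{k,n}$ be a point of $K_n$ nearest to $c_k$, so that
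$y_{k,n}\to y_k$. For large $n$ the disc
$B_{k,n}:=B(c_k,|y_{k,n}-c_k|)$ lies in $\Om\setminus K_n$. We define
$$
S_{k,n}:=[c_k,y_{k,n}],\qquad H_n:=K_n\cup L\cup\bigcup_kS_{k,n},\qquad
H':=K\cup L\cup\bigcup_k[c_k,y_k].
$$
Then $H_n\in\K$, $H_n\to H'$, and $H_n\setminus K_n\subset\Om$. The first
two inequalities in (\ref{threeprop}) hold if $\e$ is small.

\smallskip
\emph{Step 3: the estimate.} The functions $\phi_n:=J_{H_n}z_n-w_n$ are
bounded in $X$, belong to $V_{H_n}$, and are orthogonal to $V_{K_n}$.
Hence, whenever $\phi_n-\psi_n\in V_{K_n}$,
\begin{equation}\label{lift}
\|\phi_n\|_X^2=\langle\phi_n,\psi_n\rangle
=\lambda(z_n-w_n|\psi_n)-(\nabla w_n|\nabla\psi_n).
\end{equation}
We construct a convenient $\psi_n$ having the same jump as $\phi_n$ across
$H_n\setminus K_n$.

Let $D_k:=B(y_k,r(c_k)/2)$, and let $\theta_k\in C_c^\infty(D_k;[0,1])$ be
equal to $1$ near $y_k$. Choose $\theta_0\in C_c^\infty(\Om\setminus K)$
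such that $\theta_0+\dots+\theta_N=1$ near $L\cup\bigcup_k[c_k,y_k]$.

The set $B_{k,n}\setminus H_n$ consists of two sectors $B_{k,n}^\pm$, whose
angles tend to $\pi$. We extend the restrictions of $\phi_n$ to these
sectors to functions $\phi_{k,n}^\pm$ which are bounded in $H^1(B^*(c_k))$
and satisfy
\begin{equation}\label{ext}
\|\nabla\phi_{k,n}^\pm\|_{L^2(B^*(c_k))}\le C_0\|\nabla\phi_n\|.
\end{equation}
By scale invariance $C_0$ is an absolute constant.

Since the diameter of $D_k$ is less than $d_0$, an arc of $K_n$ joins
$y_{k,n}$ to $\partial D_k$. Together with $S_{k,n}$ it forms a crosscut of
$D_k$. Therefore the convex sets $B_{k,n}^+\cap D_k$ and
$B_{k,n}^-\cap D_k$ lie in different components of $D_k\setminus H_n$. Let
$E_{k,n}$ be the component containing the first one. It lies in $\Om$,
because $c_k$ is an anchor. We set
$$
\psi_n:=\theta_0\phi_n
+\sum_{k=1}^N1_{E_{k,n}}\theta_k\,(\phi_{k,n}^+-\phi_{k,n}^-).
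$$
As $1_{E_{k,n}}$ is locally constant in $D_k\setminus H_n$ and vanishes
outside $\Om$, we have $\psi_n\in V_{H_n}$. The function $\phi_n-\psi_n$
has no jump across the segments of $H_n\setminus K_n$, so it belongs to
$V_{K_n}$.

The sequence $\psi_n$ is relatively compact in $L^2(\Om)$. For
$\theta_0\phi_n$ this follows from Rellich's theorem, since $H_n$ cuts a
small disc around any point of the support of $\theta_0$ into uniformly
Lipschitz pieces. The functions $\phi_{k,n}^\pm$ are relatively compact in
$L^4(D_k)$. Finally, every subsequence of $1_{E_{k,n}}$ has a further
subsequence converging a.e., since this function is eventually constant on
each compact connected subset of $D_k\setminus H'$.

It follows that the first term on the right of (\ref{lift}) tends to $0$.
By (\ref{wn}), so do the contributions to the second term of
$\theta_0\phi_n$ and of the derivatives of the $\theta_k$. Using
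(\ref{ext}) we conclude that
$$
\limsup_n\|\phi_n\|_X^2\le
2C_0\sum_{k=1}^N\mu(\overline{D_k})^{1/2}\,\limsup_n\|\phi_n\|_X.
$$
Thus $\limsup_n\|\phi_n\|_X\le2C_0N\e$, which is less than $\eta$ for small
$\e$.
\end{proof}

\begin{proposition}\label{closed}
A weak limit of stable states is stable.
\end{proposition}

\begin{proof}
Let the stable states $(g_n,K_n,u_n,p_n)$ converge weakly to $(g,K,u,p)$,
and let $H\in\K$ contain $K$. We apply Lemma~\ref{transfer} with
$z_n=p_n-p$. The projections $P_n:=\Pi_{H_n}-\Pi_{K_n}$ converge strongly
to $P':=\Pi_{H'}-\Pi_K$. Hence $P_n\xi_n\wto P'\xi$ and
$\limsup_n\|P_n\hat p_n\|_X\le\|P'\hat p\|_X+\eta$. By stability and
(\ref{diff}),
$$
\|P'\xi\|_X^2\le\huno(H\setminus K)+\eta
+\lambda^{-1}\big(\|P'\hat p\|_X+\eta\big)^2.
$$
As $\eta\to0$ we have $H'\to H$, so $P'\to\Pi_H-\Pi_K$ strongly. Therefore
(\ref{diff}) is nonnegative.
\end{proof}

We now describe the time discretization. Given $n$, let $t_i:=iT/n$ and
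$K^n_0:=K_0$. On $[t_i,t_{i+1}]$ let $u^n$ be the solution of (\ref{wave})
with the fixed crack $K^n_i$. Its Cauchy data are $(u_0,u_1)$ if $i=0$, and
the final values of the previous step otherwise. By the standard theory of
second order evolution equations, this solution exists, $u^n$ is continuous
in $X$, $p^n:=\dot u^n$ is continuous in $L^2(\Om)$, and (\ref{mech}) holds
with equality. Then let $K^n_{i+1}$ be a solution of
\begin{equation}\label{step}
\min\big\{\F(g(t_{i+1}),H,u^n(t_{i+1}),p^n(t_{i+1})):
H\in\K,\ H\supset K^n_i\big\},
\end{equation}
which exists by Remark~\ref{lsc}. We set $K^n(t):=K^n_i$ for
$t_i\le t<t_{i+1}$.

\begin{lemma}\label{existence}
A subsequence of $(u^n,K^n)$ converges to a pair which satisfies
conditions {\rm(a)--(d)} of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
The function $u^n$ is a solution of (\ref{wave}) for the cracks $K^n(t)$,
and satisfies (\ref{mech}) on $[0,T]$. By Gronwall's lemma $p^n(t)$,
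$\nabla u^n(t)$, and $u^n(t)$ are bounded in $L^2$, uniformly in $n$ and
$t$. On each time step we apply Lemma~\ref{identity} with a constant
crack. Since the minimization (\ref{step}) does not increase $\F$, we get,
with obvious notation,
\begin{equation}\label{discrete}
F^n(t)\le F(0)+\int_0^tW^n\,d\tau.
\end{equation}
The functions $W^n$ are uniformly bounded, hence so are the lengths of
$K^n(t)$.

By (\ref{weak}) the functions $(p^n|\phi)$ are uniformly Lipschitz for each
$\phi$ in the dense set $V_{K_0}$. By Theorem~\ref{known}(ii) and the
Arzel\`a--Ascoli theorem, along a subsequence $K^n(t)\to K(t)$ for every
$t$, and
$$
u^n(s_n)\wto u(t),\qquad p^n(s_n)\wto p(t)\qquad\hbox{whenever }s_n\to t,
$$
where $p=\dot u$ is weakly continuous. Condition (a) is clear.

By Theorem~\ref{known}(iii) we have $u(t)-g(t)\in V_t$ and
$\nabla u^n(t)\wto\nabla u(t)$. If $\phi\in V_s$, we use
$\Pi_{K^n(s)}\phi$ as a test function for $u^n$, and obtain (\ref{weak}) in
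the limit. Inequality (\ref{mech}) follows by lower semicontinuity. This
proves (b).

Given $t$, let $s_n$ be the last node not exceeding $t$. The states
$(g(s_n),K^n(t),u^n(s_n),p^n(s_n))$ are stable, so (c) follows from
Proposition~\ref{closed}. Finally, Remark~\ref{lsc} gives
$F(t)\le\liminf_nF^n(t)$ and $\limsup_nW^n(\tau)\le W(\tau)$. Thus (d)
follows from (\ref{discrete}) and Fatou's lemma.
\end{proof}

It remains to prove (e). The velocity is only weakly continuous in time,
and the next lemma compensates for this.

\begin{lemma}\label{HS}
If (\ref{emb}) holds, then $\Lambda z:=(\Pi_{t_*}-\Pi_0)\hat z$ defines a
Hilbert--Schmidt operator from $L^2(\Om)$ into $X$.
\end{lemma}

\begin{proof}
Let $Y$ be the orthogonal complement of $V_0$ in $V_{t_*}$, and let
$(\phi_j)$ be an orthonormal basis of $Y$. Since
$\langle\Lambda z,\phi_j\rangle=\lambda(z|\phi_j)$, we have
$\|\Lambda\|_{HS}^2=\lambda^2\int_\Om\sum_j\phi_j^2\,dx$.

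Every $\phi\in Y$ solves $\Delta\phi=\lambda\phi$ in $\Om\setminus K(t_*)$,
so $|\phi|^q$ is subharmonic there. Let $d(x)$ be the distance from $x$ to
$K(t_*)\cup\partial\Om$. The inclusion (\ref{emb}) is continuous by the
closed graph theorem, and the mean value inequality gives
$|\phi(x)|\le Cd(x)^{-2/q}\|\phi\|_X$. Therefore
$\sum_j\phi_j(x)^2\le C^2d(x)^{-4/q}$.

The set $K(t_*)\cup\partial\Om$ has finite length and finitely many
components, so the area of $\{d<r\}$ is $O(r)$ as $r\to0$. Since $q>4$, the
function $d^{-4/q}$ is integrable.
\end{proof}

\begin{lemma}\label{lower}
If $(u,K)$ satisfies {\rm(a)--(c)} and (\ref{emb}), then
$F(t)\ge F(0)+\int_0^tW\,d\tau$ for every $t\le t_*$.
\end{lemma}

\begin{proof}
Let $0=s_0<\dots<s_m=t$ be a partition, and set
$P_i:=\Pi_{s_{i+1}}-\Pi_{s_i}$, $\xi_i:=\xi(s_i)$, $p_i:=p(s_i)$, and
$R_i:=F_{s_{i+1}}-F_{s_i}$. Stability gives $R_i(s_i)\ge0$, hence
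\begin{equation}\label{sums}
F(t)-F(0)\ge\sum_i\big[F_{s_i}(s_{i+1})-F_{s_i}(s_i)\big]
+\sum_i\big[R_i(s_{i+1})-R_i(s_i)\big].
\end{equation}
We let the mesh tend to $0$. The increasing family of projections
$\Pi_\tau$ is strongly continuous outside a countable set. By
Lemma~\ref{identity} and dominated convergence, the first sum tends to
$\int_0^tW\,d\tau$.

By (\ref{diff}) the modulus of the second sum is at most
$(a_-a_+)^{1/2}+\lambda^{-1}(b_-b_+)^{1/2}$, where
$$
a_\pm:=\sum_i\|P_i(\xi_{i+1}\pm\xi_i)\|_X^2,\qquad
b_\pm:=\sum_i\|P_i\Lambda(p_{i+1}\pm p_i)\|_X^2.
$$
Since $\xi$ is Lipschitz, $a_-\to0$. We have
$\|P_i\xi(\tau)\|_X\le\|P_i\xi(0)\|_X+\int_0^T\|P_i\dot\xi\|_X$ for every
$\tau$, and the $P_i$ are mutually orthogonal. Minkowski's inequality then
gives $a_+^{1/2}\le2\|\xi(0)\|_X+2\int_0^T\|\dot\xi\|_X$.

Let $M:=2\sup_\tau\|p(\tau)\|$. Orthogonality also gives
$\sum_i\|P_i\Lambda\|_{HS}^2\le\|\Lambda\|_{HS}^2$, so that
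$b_+\le M^2\|\Lambda\|_{HS}^2$. In the same way, if $Q$ is an orthogonal
projection of finite rank in $L^2(\Om)$,
$$
b_-\le2\|\Lambda\|_{HS}^2\max_i\|Q(p_{i+1}-p_i)\|^2
+2M^2\|\Lambda(I-Q)\|_{HS}^2.
$$
The first term tends to $0$ by the weak continuity of $p$. By
Lemma~\ref{HS} the second one is arbitrarily small for a suitable $Q$.
Thus $b_-\to0$, and the second sum in (\ref{sums}) tends to $0$.
\end{proof}

By Lemma~\ref{lower}, equality holds in (d) for $t\le t_*$, and (e) follows
by subtraction. The proof of Theorem~\ref{main} is complete.

\begin{remark}\label{infinity}
Let $g$ be independent of time, and consider dynamic evolutions with the
same initial data as $\lambda\to\infty$. The compactness argument of
Lemma~\ref{existence} gives a limit $(u,K)$ which solves (\ref{wave}). It
satisfies Griffith's inequality for the full energy (\ref{total}):
$$
\|\dot u(t)\|^2+\|\nabla u(t)\|^2+\huno(K(t))\le
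\|u_1\|^2+\|\nabla u_0\|^2+\huno(K_0).
$$
Indeed, by (d) the right-hand side bounds $F(t)$ for every $\lambda$. Hence
$\|v(t)-u(t)\|=O(\lambda^{-1/2})$ along the sequence, and the gradients of
these two functions have the same weak limit. For the kinetic term we use
$(J_tp|p)\ge2(p|\phi)-\|\phi\|^2-\lambda^{-1}\|\nabla\phi\|^2$, which holds
for every $\phi\in V_{K_0}$.
\end{remark}

\section{SLOW LOADING}\label{slow}

In this section $\gamma>0$, and $|g|\le M$ on $[0,T]\times\Om$ for some
constant $M$. We say that $u\in g+V_K$ is an \emph{equilibrium} if
$(\nabla u|\nabla\phi)=0$ for every $\phi\in V_K$. In this case $u$ is the
minimizer in (\ref{El}), and $\E_\lambda(g,K,u)$ equals
$$
\E(g,K):=\|\nabla u\|^2+\huno(K).
$$
Two equilibria differ by an element of $V_K$ with zero gradient. Hence they
give the same value to $\E_\lambda(g,H,\cdot)$ for every $H\supset K$.

Let $u_0$ be an equilibrium such that $(g(0),K_0,u_0,0)$ is stable. For
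$0<\e<1$ we take any dynamic evolution on $[0,T/\e]$ with this initial
state and with boundary datum $g(\e\,\cdot)$. We denote by $u_\e(t)$,
$p_\e(t)$, $v_\e(t)$, $K_\e(t)$, $F_\e(t)$ the corresponding quantities at
time $t/\e$, so that $p_\e=\e\dot u_\e$.

\begin{theorem}\label{qs}
There exist a sequence $\e\to0$ and an increasing map $K\colon[0,T]\to\K$,
with $K(0)=K_0$, such that $K_\e(t)\to K(t)$ for every $t$, and
$$
p_\e\to0,\qquad\nabla u_\e\to\nabla u\qquad
\hbox{strongly in }L^2((0,T)\times\Om),
$$
where $u(t)$ is an equilibrium for $g(t)$ and $K(t)$. For a.e.\ $t$ the
minimality condition (\ref{DTb}) holds, and
\begin{equation}\label{DTc}
\E(g(t),K(t))\le\E(g(s),K(s))+2\int_s^t(\nabla u|\nabla\dot g)\,d\tau
\end{equation}
holds with $s=0$. If the dynamic evolutions satisfy {\rm(e)} on
$[0,T/\e]$, then (\ref{DTc}) holds also for a.e.\ $s<t$.
\end{theorem}

Up to null sets of times, and for the class $\K$, these are conditions
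(a)--(c) of \cite[Theorem 3.3]{DT2}.

\begin{proof}
After the change of time, the right-hand side of (\ref{mech}) becomes
$$
2\int_0^t\big[(\nabla u_\e|\nabla\dot g)
-(\e\ddot g+\e^{-1}\gamma p_\e\,|\,p_\e-\e\dot g)\big]d\tau.
$$
By Gronwall's lemma,
\begin{equation}\label{slowbound}
\|p_\e(t)\|^2+\|\nabla u_\e(t)\|^2+\e^{-1}\int_0^T\|p_\e\|^2d\tau\le C.
\end{equation}
Since $\|v_\e-\hat u_\e\|_X\le\|\nabla u_\e\|$ by minimality, condition (d)
bounds the lengths of $K_\e(t)$.

Let $\psi$ be Lipschitz with values in $L^2(\Om)$ and bounded in $X$, with
$\psi(t)\in V_{K_\e(t)}$ for every $t$. We test (\ref{weak}) on each
interval of a partition with the value of $\psi$ at the left end point, and
let the mesh tend to $0$. As $p_\e$ and $\nabla\psi$ are weakly continuous,
we obtain
\begin{equation}\label{test}
\e\big[(p_\e|\psi)\big]_0^t=\int_0^t\big[\e(p_\e|\dot\psi)
-(\nabla u_\e|\nabla\psi)-\gamma(p_\e|\psi)\big]d\tau.
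\end{equation}
For $\psi=(u_\e-M)^+$ this gives
$$
\Big[(p_\e|\psi)+\frac\gamma2\|\psi\|^2\Big]_0^t
\le\e^{-1}\int_0^T\|p_\e\|^2d\tau\le C.
$$
The same argument applies to $-u_\e$, so $u_\e(t)$ is uniformly bounded in
$X$.

Along a sequence, $K_\e(t)\to K(t)$ for every $t$ and $u_\e\wto u$ in
$L^2(0,T;X)$. By Theorem~\ref{known}(iii) the mean of $u-g$ over $(s,t)$
belongs to $V_{K(t)}$. By (\ref{weak}) and (\ref{slowbound}), we also have
$\int_s^t(\nabla u|\nabla\phi)\,d\tau=0$ for $\phi\in V_{K(s)}$. Hence
$u(t)$ is an equilibrium at every Lebesgue point $t$ of $u$. Taking
$\psi=u_\e-g$ in (\ref{test}) we find
$$
\lim_{\e\to0}\int_0^T\|\nabla u_\e\|^2d\tau
=\int_0^T(\nabla u|\nabla g)\,d\tau=\int_0^T\|\nabla u\|^2d\tau,
$$
which proves the strong convergence.

Passing to a subsequence, for a.e.\ $t$ we have $p_\e(t)\to0$ and
$\nabla u_\e(t)\to\nabla u(t)$ in $L^2$. For such $t$ every weak limit
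point of $u_\e(t)$ is an equilibrium, and Proposition~\ref{closed} gives
(\ref{DTb}). By Remark~\ref{lsc},
$v_\e(t)-\hat u_\e(t)\wto(0,\nabla u(t))$ in $X$. This convergence is
strong, because $\|v_\e-\hat u_\e\|_X\le\|\nabla u_\e\|$. Therefore
$$
F_\e(t)-\huno(K_\e(t))\to\|\nabla u(t)\|^2,\qquad
\langle v_\e(t)-\hat u_\e(t),\dot g(t)\rangle\to(\nabla u(t)|\nabla\dot g(t)).
$$
Moreover $F_\e(0)=\E(g(0),K_0)$. We discard the damping term in (d),
respectively in (e), and pass to the limit using Theorem~\ref{known}(i).
This gives (\ref{DTc}).
\end{proof}

\section{BEHAVIOUR NEAR THE TIPS}\label{tips}

Let $(u,K)$ be a dynamic evolution. Let $\Gamma\subset\Om$ be a simple arc
of class $C^2$, which meets a compact set $K^*$ only at its initial point,
and let $\Gamma(\sigma)$ be its initial subarc of length $\sigma$. We assume
that
\begin{equation}\label{structure}
K(t)=K^*\cup\Gamma(\sigma(t)),\qquad0<\sigma(t)<\huno(\Gamma),
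\qquad\hbox{for }t_0<t<t_*.
\end{equation}

We recall two classical facts. Let $v$ be the minimizer which defines
$\E_\lambda(g,K^*\cup\Gamma(\sigma),w)$, with $w\in L^2(\Om)$. In polar
coordinates at the tip, the singular part of $v$ is
$\kappa(v)\sqrt{2\rho/\pi}\,\sin(\vartheta/2)$, where the stress intensity
factor $\kappa(v)$ is linear in $v$. Moreover, Irwin's formula holds:
\begin{equation}\label{irwin}
\frac{d}{d\sigma}\E_\lambda(g,K^*\cup\Gamma(\sigma),w)=1-\kappa(v)^2.
\end{equation}
See \cite[Theorem 6.4.1]{Gr}, \cite{LT}, and \cite[Section 6]{DT2}. The
proof of (\ref{irwin}) by inner variations is local, and the term of order
zero enters it only as the right-hand side $\lambda(w-v)\in L^2(\Om)$.

Let $v^\pm(t)$ be the minimizers which define
$\E_\lambda(g(t),K(t),u(t)\pm\lambda^{-1/2}\dot u(t))$. The release rate of
the model is
\begin{equation}\label{G}
G(t):=\kappa(v^+(t))\,\kappa(v^-(t)).
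\end{equation}

\begin{theorem}\label{griffith}
If (\ref{structure}) holds, then $\sigma$ is nondecreasing and $G(t)\le1$
for every $t\in(t_0,t_*)$. If (\ref{emb}) also holds, then
$$
(1-G(t))\,\dot\sigma(t)=0\qquad\hbox{for a.e.\ }t\in(t_0,t_*).
$$
\end{theorem}

\begin{proof}
The monotonicity follows from (a). Fix $t$ and let
$\Phi(\sigma):=\F(g(t),K^*\cup\Gamma(\sigma),u(t),p(t))$. For every crack
$H$ we have
$$
(J_Hp|p)=\|p\|^2-\lambda^{-1}\big(\E_\lambda(0,H,p)-\huno(H)\big).
$$
As $v^\pm=v\pm\lambda^{-1/2}J_tp$, formula (\ref{irwin}) gives
$$
\Phi'(\sigma(t))=1-\kappa(v(t))^2+\lambda^{-1}\kappa(J_tp(t))^2=1-G(t).
$$
By stability this derivative is nonnegative.

Assume now (\ref{emb}), and let $\sigma$ be differentiable at $t$.
Subtracting (\ref{key}) from (e), for $t_0<s<t$ we obtain
$$
\Phi(\sigma(t))-\Phi(\sigma(s))
=\int_s^t\big[W-W_s-2\langle u-g,(J_\tau-J_s)p\rangle\big]d\tau.
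$$
With $P:=\Pi_t-\Pi_s$, the modulus of the integrand is at most
$C(\|P\xi(\tau)\|_X+\|P\Lambda p(\tau)\|_X)$. As $s\to t$ we have $P\to0$
strongly, while $\xi(\tau)$ and $\Lambda p(\tau)$ stay in a compact subset
of $X$ by Lemma~\ref{HS}. Hence the integral is $o(t-s)$. Dividing by $t-s$
we get $\Phi'(\sigma(t))\,\dot\sigma(t)=0$.
\end{proof}

\begin{remark}\label{incubation}
Let $\gamma=0$, let $g$ be independent of time, and let $u$ solve
(\ref{wave}) for all $t\in\R$ with a fixed crack. Two integrations by parts
give
$$
v^\pm(t)=\int_0^\infty\sqrt\lambda\,e^{-\sqrt\lambda\,s}\,u(t\pm s)\,ds.
$$
Thus $G(t)$ is the product of the stress intensity factors of a forward and
a backward average of the motion, over a time of order $\lambda^{-1/2}$. By
Theorem~\ref{griffith}, the solution with the crack at rest is not a
dynamic evolution once this product exceeds $1$.
\end{remark}

\section{EXAMPLE}\label{example}

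We compare (\ref{G}) with the classical theory on the field of a straight
crack running at constant speed $c\in[0,1)$. Let $\alpha:=\sqrt{1-c^2}$ and
$$
K(t)=(-\infty,ct]\times\{0\},\qquad
u(t,x)=k\sqrt{2/\pi}\,\Imm\sqrt{x_1-ct+i\alpha x_2}.
$$
This function solves the undamped wave equation in $\R^2\setminus K(t)$
with traction-free lips. The flux of the energy
$\|\dot u\|^2+\|\nabla u\|^2$ into the tip, per unit length of advance, is
$\sqrt{1-c^2}\,k^2$ (see \cite{Fr}). In this unbounded domain $v^\pm$
denote the solutions with polynomial growth of the Neumann problems for
$$
-\Delta v^\pm+\lambda v^\pm=f^\pm:=\lambda u\pm\sqrt\lambda\,\dot u.
$$

\begin{proposition}
For every $\lambda>0$ we have $\kappa(v^\pm)=k\sqrt{1\pm c}$. Consequently
$G=\sqrt{1-c^2}\,k^2$.
\end{proposition}

\begin{proof}
We may take $t=0$. The function
$\zeta:=\rho^{-1/2}e^{-\sqrt\lambda\,\rho}\sin(\vartheta/2)$ solves
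$\Delta\zeta=\lambda\zeta$ with Neumann conditions on the lips. Green's
formula outside a small disc around the tip gives, in the limit,
$\int f^\pm\zeta\,dx=\sqrt{2\pi}\,\kappa(v^\pm)$. Set
$Z:=\cos\vartheta+i\alpha\sin\vartheta$. The radial integrals are
$\int_0^\infty\lambda\rho\,e^{-\sqrt\lambda\rho}d\rho=1$ and
$\int_0^\infty\sqrt\lambda\,e^{-\sqrt\lambda\rho}d\rho=1$, so that
$$
\kappa(v^\pm)=\frac k\pi\int_{-\pi}^{\pi}
\Imm\Big(Z^{1/2}\mp\frac c2\,Z^{-1/2}\Big)\sin\frac\vartheta2\,d\vartheta.
$$
We have $Z=a\,e^{i\vartheta}(1+\beta e^{-2i\vartheta})$, with
$a:=(1+\alpha)/2$ and $\beta:=(1-\alpha)/(1+\alpha)<1$. We expand
$Z^{\pm1/2}$ in powers of $\beta$. Only the leading terms contain the
frequencies $\pm1/2$, hence
$$
\kappa(v^\pm)=k\Big(a^{1/2}\pm\frac c2\,a^{-1/2}\Big).
$$
Since $c^2=4a(1-a)$, the expression in parentheses is
$\sqrt a\pm\sqrt{1-a}$. It is positive, and its square is $1\pm c$.
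\end{proof}

\end{document}
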